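\documentclass[10pt,onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Pseudopotentials for All Partial Waves in Two-dimensional Ultracold Scattering with Arbitrary Linear Spin-orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a zero-range pseudopotential for two atoms in two dimensions (2D) that holds for every partial wave, any linear spin-orbit coupling (SOC), any Zeeman field and any total momentum. It reproduces the wavefunction outside a finite-range potential exactly, at any SOC strength. For an isotropic, spin-independent potential, we prove that its strength has a convergent expansion in the range. Finite truncations give the scattering amplitude to any prescribed order, uniformly across a resonance in any partial wave. The lowest truncation needs only the free-space $s$- and $p$-wave phase shifts, and contains the known Rashba result at zero total momentum as a special case. We also obtain the analytical scattering matrix at a $d$-wave resonance, where rotating the free-space pseudopotential leaves a logarithmic divergence.
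\end{abstract}
\maketitle

Theories of dilute quantum gases rest on replacing the interatomic potential by an operator of zero range. Fermi introduced such a pseudopotential for the $s$ wave \cite{Fermi}. Huang and Yang extended it to all partial waves \cite{HY}, with coefficients that were later corrected \cite{Corr}, and Kanjilal and Blume gave the version for two dimensions (2D) \cite{KB}. The higher partial waves matter in practice, because any one of them can become dominant near a resonance \cite{Chin}.

Synthetic spin-orbit coupling (SOC), realized in one-dimensional \cite{Lin} and 2D \cite{Huang} forms, removes two simplifications behind these models. Partial waves are coupled, and the relative motion depends on the center-of-mass (COM) momentum. A gas contains pairs with many COM momenta, and experiments usually involve Zeeman terms as well. A pseudopotential intended for such a gas has to allow for both.

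Cui showed that the free-space $p$-wave pseudopotential fails under SOC \cite{Cui}. Zhang, Zhang and Deng used a position-dependent spin rotation to find the $s$-wave boundary condition for general SOC \cite{ZZD}. Guan and Blume developed a frame transformation that also captures channel-dependent energy shifts \cite{GB}. Another approach expands the short-range wavefunction in the SOC strength and introduces additional scattering parameters \cite{Peng}. It has been carried to second order in three dimensions, at zero COM momentum and zero total angular momentum \cite{ZP}. Coupled $s$ and $p$ waves at finite COM momentum have been treated in one dimension \cite{QZ}. The closest work is that of Hougaard, Mulkerin, Liu, Hu and Wang \cite{Hou}, who applied the frame transformation to the operator of Ref.~\cite{KB}. Their pseudopotential describes Rashba SOC at zero COM momentum and zero Zeeman field, and they confirmed it numerically for $s$ and $p$ waves. Here we derive a pseudopotential without these restrictions, show that it is exact, and bound the error of its truncations. We also show that the rotated free-space operator breaks down for $d$ waves, and give the formula that replaces it. The proofs are in the Supplemental Material.

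We begin with free space, setting $\hbar$ and the atomic mass to one. The relative position is $\mathbf r=\{\rho,\phi\}$, and $m$ is the orbital quantum number. The potential $U$ is bounded and vanishes for $\rho>\rho_0$. When it is isotropic and spin-independent, its phase shifts $\delta_m(k)$ define
\begin{equation}
\eta_m(k^2)=k^{2|m|}\left[\frac{\ln(k\rho_*)}{2\pi}-\frac{\cot\delta_m(k)}{4}\right],\qquad \rho_*=\tfrac12e^{\gamma}\rho_0,
\label{eta}
\end{equation}
where $\gamma$ is Euler's constant. These effective-range functions are meromorphic in $k^2$, which defines them at negative energy too. The operator of Ref.~\cite{KB} applies $\partial_\rho^{2|m|}\rho^{|m|}$ (for $m\neq0$) on a shell of radius $s\to0$. It includes a factor that cancels the resulting term $k^{2|m|}\ln s$.

Now let atom $n$ have the Hamiltonian $p_n^2/2+\boldsymbol\alpha_n\cdot\mathbf p_n+\beta_n$, with arbitrary Hermitian spin matrices $\boldsymbol\alpha_n$ and $\beta_n$. At COM momentum $\mathbf Q$, with the energy $E$ measured from $Q^2/4$, the relative Hamiltonian is $h+U$, where
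\begin{equation}
\begin{gathered}
h=p^2+2\mathbf A\cdot\mathbf p+Z=(\mathbf p+\mathbf A)^2+M,\qquad M=Z-\mathbf A^2,\\
\mathbf A=\tfrac12(\boldsymbol\alpha_1-\boldsymbol\alpha_2),\qquad
Z=\tfrac12(\boldsymbol\alpha_1+\boldsymbol\alpha_2)\cdot\mathbf Q+\beta_1+\beta_2 .
\end{gathered}
\end{equation}
The frame transformation $W(\mathbf r)=e^{-i\mathbf A\cdot\mathbf r}$ of Refs.~\cite{GB,Hou} is the passage to the Fock-Schwinger gauge \cite{Schwinger}. With $B=i[A_x,A_y]$, it gives exactly
\begin{equation}
W^\dagger hW=-\frac1\rho\partial_\rho\rho\,\partial_\rho+\frac{(L_z+b)^2}{\rho^2}+W^\dagger MW,\qquad
b=\rho^2\int_0^1W^\dagger(t\mathbf r)BW(t\mathbf r)\,t\,dt.
\label{rot}
\end{equation}
Near the origin, partial wave $m$ therefore sees the matrix-valued energy
\begin{equation}
K_m^2=E-M-mB.
\end{equation}
The remaining terms vanish at $\rho=0$. They cannot be dropped in general, because they act on functions as singular as $\rho^{-|m|}$.

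We therefore build the pseudopotential from exact solutions of $h$ that are analytic in all parameters, as is done with the energy in quantum-defect theory \cite{QDT}. Write $p_\pm=p_x\pm ip_y$ and $A_\pm=A_x\pm iA_y$, and define the minimally coupled vertices
\begin{equation}
v_{\pm m}=(p_\mp+A_\mp)^m,\qquad m\ge0.
\end{equation}
The regular solutions $F_m(\mathbf r)$ are the spin matrices fixed by $hF_m=EF_m$ and $(v_{m'}F_m)(0)=\delta_{mm'}$. For the irregular solutions we use a Green's function of Hadamard type \cite{Hadamard}. With $w=2\mathbf A\cdot\mathbf p+Z-E$, let
\begin{gather}
\mathcal G_1=-\sum_{n\ge0}(-w)^ne_n,\qquad
e_n(\rho)=-\frac{(-\rho^2/4)^n}{2\pi(n!)^2}\Big[\ln\frac\rho{\rho_0}-\sum_{j=1}^n\frac1j\Big],\label{G1}\\
\mathcal G(\mathbf r,\mathbf r')=\mathcal G_1(\mathbf r-\mathbf r')-\sum_{mm'}F_m(\mathbf r)C_{mm'}F_{m'}^\dagger(\mathbf r').\label{G}
\end{gather}
The Hermitian matrix $C$ is chosen to make $\mathcal G$ simple in the rotated frame. Its only nonzero entries are
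\begin{equation}
C_{\pm1,0}=\frac{A_\mp}{4\pi},\quad C_{\pm1,\pm1}=\pm\frac B{4\pi},\quad
C_{\pm2,0}=C_{\pm1,\mp1}=\frac{A_\mp^2}{8\pi},\quad C_{0m}=C_{m0}^\dagger .
\label{C}
\end{equation}
The irregular solutions $G_m=\mathcal G\,v_m^\dagger\delta$ obey $(E-h)G_m=v_m^\dagger\delta(\mathbf r)$. For $\Psi=\sum_m(F_mc_m+G_mq_m)$, with spinors $c_m$ and $q_m$, our pseudopotential is
\begin{equation}
V\Psi=\sum_{mm'}v_m^\dagger\delta(\mathbf r)\,g_{mm'}\Big[v_{m'}\Big(\Psi-\sum_nG_nq_n\Big)\Big]_{\mathbf r=0}.
\label{V}
\end{equation}
The bracket equals $c_{m'}$, so $V$ imposes the boundary condition $q=gc$. As in free space, an infinite sum over $m$ is read as a multipole series.

The Lippmann-Schwinger equation now becomes algebraic. We consider energies at which the outgoing Green's function $\mathcal G_0=(E+i0-h)^{-1}$ exists. The amplitude $f$, by which we mean the on-shell $T$-matrix element from $ue^{i\mathbf p\cdot\mathbf r}$ to $u'e^{i\mathbf p'\cdot\mathbf r}$ with unit spinors $u,u'$, is
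\begin{gather}
f=\sum_{mm'}u'^\dagger v_m^\dagger(\mathbf p')\,T_{mm'}\,v_{m'}(\mathbf p)u,\qquad T=(1-g\Pi)^{-1}g,\label{f}\\
\Pi_{mm'}=C_{mm'}+\mathrm{f.p.}\int_{p<\Lambda}\frac{d^2p}{(2\pi)^2}\,v_m\frac1{E+i0-h}v_{m'}^\dagger .\label{Pi}
\end{gather}
The finite part (f.p.) drops all nonzero powers of $\Lambda$ and replaces $\ln\Lambda$ by $-\ln\rho_*$. The amplitude is dimensionless, and of order one on resonance.

If $E$ exceeds every eigenvalue of $Z$, written $E>Z$, all channels are open and the radial integral can be done. For $\hat{\mathbf n}=(\cos\theta,\sin\theta)$, let $k_\tau$ be the positive eigenvalues of
\begin{equation}
\mathcal H=\begin{bmatrix}-2\mathbf A\cdot\hat{\mathbf n}&\sqrt{E-Z}\\ \sqrt{E-Z}&0\end{bmatrix},
\end{equation}
and let $\chi_\tau$ be the upper halves of the corresponding orthonormal eigenvectors. (A related reduction to an eigenvalue problem appears in Ref.~\cite{WG}.) With the vertices evaluated at $\mathbf p=k_\tau\hat{\mathbf n}$,
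\begin{equation}
\Pi_{mm'}=C_{mm'}+\int_0^{2\pi}\frac{d\theta}\pi\sum_\tau v_m\chi_\tau\chi_\tau^\dagger v_{m'}^\dagger\left[\frac{\ln(k_\tau\rho_*)}{2\pi}-\frac i4\right].
\label{Pi2}
\end{equation}

\emph{Result 1 (exactness).} Let $U$ be Hermitian, and possibly anisotropic and spin-dependent. Whenever the inverse exists,
\begin{equation}
g_{mm'}=\langle F_m|U(1-\mathcal GU)^{-1}|F_{m'}\rangle
\label{g}
\end{equation}
is Hermitian, and $V$ has the same scattering states as $U$ for $\rho>\rho_0$. No parameter needs to be small. For given $\mathbf A$, $Z$ and $E$, the inverse exists for all but a discrete set of overall strengths of $U$.

To use this result one needs a finite approximation to $g$. From here on, $U$ is isotropic and spin-independent. Let $\kappa$ be the largest of $\|A_x\|$, $\|A_y\|$, $\|Z\|^{1/2}$ and $|E|^{1/2}$. We expand in $\varepsilon=\kappa\rho_0$ at fixed $\mathbf A/\kappa$, $Z/\kappa^2$ and $E/\kappa^2$, in units with $\rho_0=1$.

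Fix any reference potential $U_*$. Call $m$ resonant if the regular zero-energy solution of $U_*$ without SOC is proportional to $\rho^{-|m|}$ outside the potential (to $\ln\rho$ if $m=0$). Let $P$ project on the resonant $m$, which are finitely many. Let $\ell$ be the largest resonant $|m|$, or $1$ if none exceeds $1$. Since $g$ has poles at resonances, we write $q=gc$ in the equivalent form
\begin{equation}
q=\bar g\,(c-Pq),\qquad \bar g=(1-gP)^{-1}g .
\label{gbar}
\end{equation}

\emph{Result 2 (expansion).} For all $U$ in a fixed sup-norm neighborhood of $U_*$, $\bar g$ has a power series in $\varepsilon$ with a common radius of convergence. Its coefficients follow from the zero-energy problem without SOC. Through second order, and in all partial waves, it coincides with the $\bar g$ that corresponds to
\begin{equation}
g_{mm'}=\delta_{mm'}\,[\eta_m(K_m^2)]^{-1}.
\label{univ}
\end{equation}

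\emph{Result 3 (error bound).} Take an even $n\ge2\ell$. Truncate $\bar g$ at order $\varepsilon^n$, keep only $|m|\le n-\ell$, and call the resulting amplitude $f_n$. If $E>Z$, then for all sufficiently small $\varepsilon$, all $U$ in that neighborhood, and all incoming and outgoing states,
\begin{equation}
|f-f_n|\le\mathrm{const}\times\varepsilon^{\,n+2-2\ell}\,|\ln\varepsilon| .
\label{bound}
\end{equation}
The constant depends only on $n$, $U_*$ and the fixed ratios. For $\ell=1$, Eq.~(\ref{univ}) with $|m|\le1$ already gives the error $O(\varepsilon^2|\ln\varepsilon|)$.

The neighborhood does not shrink with $\varepsilon$, so the bound holds while $U$ is tuned through an entire resonance, however narrow. For energies that violate $E>Z$, the Supplemental Material gives a conditional bound with one extra factor, computable from the truncated model. The last sentence of Result 3 means that, unless a $d$ or higher wave is resonant, the free-space $s$- and $p$-wave phase shifts suffice to this accuracy at any COM momentum and Zeeman field.

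As an example, take two spin-$1/2$ fermions with Rashba SOC. Then $\mathbf A=\lambda(\mathbf s_1-\mathbf s_2)$ in the plane, $Z=\lambda\mathbf Q\cdot\mathbf S$ and $B=-\lambda^2S_z$, where $\mathbf S$ is the total spin. Even $m$ goes with the singlet and odd $m$ with the triplet, and
\begin{equation}
K_0^2=k_s^2\equiv E+2\lambda^2,\qquad K_{\pm1}^2=E+\lambda^2(S_z^2\pm S_z)-\lambda\mathbf Q\cdot\mathbf S .
\end{equation}
The $s$-wave energy shift does not depend on $\mathbf Q$. The $p$-wave phase shift is sampled at three energies $E+x$, where
\begin{equation}
x^3-2\lambda^2x^2-\lambda^2Q^2x+\lambda^4Q^2=0.
\end{equation}
For $\ell=1$, Eqs.~(\ref{f}) and (\ref{univ}) then give the amplitude at any $\mathbf Q$ by inverting a $7\times7$ matrix.

At $\mathbf Q=0$, the total angular momentum $m_j=m+S_z$ is conserved. For $E=k^2$, the channel momenta are $k_{1,2}=k_b\pm\lambda$ and $k_3=k$, with $k_b=\sqrt{k^2+\lambda^2}$. For $m_j=0$, the $K$ matrix has a decoupled element $\mathcal K_{33}=\tan\delta_1(k)$. The other block is $\mathcal K_{\tau\tau'}=n_\tau^{T}\mathcal M^{-1}n_{\tau'}$, with $n_1^T=\sqrt{k_1/2k_b}\,(-1,k_2)$, $n_2^T=\sqrt{k_2/2k_b}\,(1,k_1)$ and
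\begin{equation}
\mathcal M=\begin{bmatrix}\cot\delta_0(k_s)&0\\0&k^2\cot\delta_1(k)\end{bmatrix}
+\frac2\pi\begin{bmatrix}\ln(k/k_s)+\lambda\xi&\lambda-k^2\xi\\ \lambda-k^2\xi&\lambda^2-\lambda k^2\xi\end{bmatrix},
\quad \xi=\frac1{k_b}\tanh^{-1}\frac\lambda{k_b}.
\label{sp}
\end{equation}
Multiplied out, this is the $K$ matrix of Ref.~\cite{Hou}, provided the product $\log k_2\log k_3$ printed there is read as $\log k_1\log k_2$. The agreement is an independent check on our construction, and Eq.~(\ref{bound}) supplies an error bound for that formula.

A $d$-wave resonance requires the fourth order. Suppose that only $m=\pm2$ is resonant. Let $R(\rho)$ be the zero-energy bound state of $U_*$, normalized to $\rho^{-2}$ outside the potential, and define the length
\begin{equation}
\rho_d=\rho_*e^{-1-I},\qquad I=\int_0^{\rho_0}R^2\rho^3\,d\rho .
\end{equation}
Take $m_j=2$ and $U-U_*=O(\varepsilon^2)$, the window in which the resonance lies at energies of order $\kappa^2$. Up to the phases of the channel states,
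\begin{equation}
\begin{gathered}
\mathcal K_{\tau\tau'}=\frac{d_\tau d_{\tau'}}{\mathcal M_d},\qquad d_{1,2}=k^2\sqrt{\frac{k_{1,2}}{2k_b}},\qquad d_3=2\lambda k,\\
\mathcal M_d=k_s^4\cot\delta_2(k_s)+\frac2\pi\sum_\tau d_\tau^2\ln\frac{k_\tau}{k_s}-\frac8\pi\lambda^4\ln(k_s\rho_d).
\end{gathered}
\label{dwave}
\end{equation}
The resulting $S$ matrix has error $O(\varepsilon^2\ln^2\varepsilon)$. The cotangent of the resonant eigenphase is $\mathcal M_d/(k^4+4\lambda^2k^2)$. The last term of $\mathcal M_d$ therefore moves the resonance by a number of widths that grows as the range shrinks.

This term also shows why the free-space operator cannot simply be rotated. In the rotated frame, the logarithm in the irregular $d$-wave solution has the coefficient $k_s^4-4\lambda^4$ [Eq.~(\ref{G2}) below]. The free-space regularization at the shifted energy cancels only $k_s^4\ln s$, and a divergence $\lambda^4\ln s$ remains. The general prescription of Ref.~\cite{Hou} thus fails for $d$ waves, although it is correct in the sector where it was tested.

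In summary, we have obtained an exact 2D pseudopotential for all partial waves, with arbitrary spin, linear SOC, Zeeman field and COM momentum. Its truncations reach any prescribed order of accuracy, uniformly across resonances. Because it gives the two-body amplitude at every COM momentum, it can serve as input to many-body calculations. The results assume strictly 2D motion and a potential of finite range, and the error bounds further assume an isotropic, spin-independent potential. We have not estimated the corrections from a van der Waals tail.

\section*{Supplemental Material}

\subsection{Regular solutions and Green's functions}

Let $z=x+iy$ and $\zeta=x-iy$, so that $p_-=-2i\partial_z$, $p_+=-2i\partial_\zeta$ and $2\mathbf A\cdot\mathbf r=A_-z+A_+\zeta$.

Differentiation gives $p^2e_0=\delta(\mathbf r)$ and $p^2e_n=e_{n-1}$. The series (\ref{G1}) therefore telescopes to $(E-h)\mathcal G_1=\delta$. Since $w^n$ contains at most $n$ derivatives, $w^ne_n$ is a polynomial in $z,\zeta$ times $\ln\rho$, plus another polynomial. On bounded sets of $z$, $\zeta$ and the parameters, both polynomials are bounded by $\mathrm{const}^n/n!$. Hence $\mathcal G_1=a_1\ln\rho+a_2$, with $a_{1,2}$ entire in $z,\zeta,\mathbf A,Z,E$. On the disc, $\mathcal G_1$ is a Hilbert-Schmidt operator, and it is Hermitian for physical parameters.

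Following Vekua \cite{Vekua}, we treat $z$ and $\zeta$ as independent. Green's formula with $\mathcal G_1$ on a circle of radius $a$ continues any solution of $h\Psi=E\Psi$ in the disc analytically to $|z|,|\zeta|<a$. Integrating the equation once in each variable shows that
\[
\Psi+\frac i2A_+\int_0^\zeta\Psi\,d\zeta'+\frac i2A_-\int_0^z\Psi\,dz'-\frac{Z-E}4\int_0^z\!\!\int_0^\zeta\Psi\,d\zeta'dz'
\]
is a function of $z$ plus a function of $\zeta$, fixed by the data $\Psi(z,0)$ and $\Psi(0,\zeta)$. This is a Volterra equation. Iteration gives a unique solution, entire in the parameters and bounded on each bidisc by a constant times the data. In terms of $c_m=(v_m\Psi)(0)$, the data are
\begin{equation}
(W^{-1}\Psi)(z,0)=\sum_{m\ge0}\frac{(iz/2)^m}{m!}c_m,\qquad
(W^{-1}\Psi)(0,\zeta)=\sum_{m\ge0}\frac{(i\zeta/2)^m}{m!}c_{-m}.
\label{data}
\end{equation}
So $F_m$ exists, is unique, and is $O[(a/2)^{|m|}/|m|!]$ for $\rho\le a$. For a solution in a disc of radius greater than $a$, Cauchy's estimate gives $c_m=O[|m|!(2/a)^{|m|}]$. Every solution in a disc therefore has the convergent expansion $\Psi=\sum_mF_mc_m\equiv Fc$.

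All matrix norms below refer to the $\ell^2$ norms of the sequences $c_m/|m|!$ and $|m|!\,q_m$, with $\rho_0=1$. In these norms $F$ is a bounded map into $L^2$ of the disc.

\subsection{Exactness and the scattering amplitude}

The kernel $\mathcal G_0-\mathcal G$ solves the homogeneous equation in $\mathbf r$, and its adjoint in $\mathbf r'$, on the whole plane. By the expansion above it equals $F\Pi F^\dagger$ for a bounded matrix $\Pi$, which we evaluate below.

Let $Fc^0$ be the incident wave and put $q=F^\dagger U\Psi$. The Lippmann-Schwinger equation $\Psi=Fc^0+\mathcal G_0U\Psi$ becomes
\begin{equation}
\Psi=Fc+\mathcal GU\Psi,\qquad c=c^0+\Pi q.
\label{LS}
\end{equation}
The first equation gives $q=gc$, with $g$ as in Eq.~(\ref{g}). Conversely, a solution of $q=gc$ and $c=c^0+\Pi q$ gives the solution $\Psi=(1-\mathcal GU)^{-1}Fc$.

For $\rho>\rho'$, expansion in $\mathbf r'$ gives $\mathcal G(\mathbf r,\mathbf r')=\sum_mG_m(\mathbf r)F_m^\dagger(\mathbf r')$. Outside the potential we thus have $\Psi=\sum_m(F_mc_m+G_mq_m)$, which is the scattering state of $V$. The matrix $g$ is Hermitian because $\mathcal G$ is, and the exceptional strengths are discrete because $\mathcal GU$ is compact. This proves Result 1. A plane wave has $c_m^0=v_m(\mathbf p)u$, which gives Eq.~(\ref{f}).

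To evaluate $\Pi$, split the Fourier integral of $\mathcal G_0$ at a large $p=\Lambda$. For $p>\Lambda$, expand $(E-h)^{-1}=-\sum_n(-w)^np^{-2n-2}$ and use the Mellin transform of $J_0$:
\[
\int_{p>\Lambda}\frac{d^2p}{(2\pi)^2}\frac{e^{i\mathbf p\cdot\mathbf r}}{p^{2n+2}}
=e_n-\frac{(-\rho^2/4)^n}{2\pi(n!)^2}\ln(\Lambda\rho_*)+\sum_{j\ne n}\frac{(-\rho^2/4)^j\Lambda^{2j-2n}}{4\pi(n-j)(j!)^2}.
\]
The terms $e_n$ sum to $\mathcal G_1$. Hence $\mathcal G_0-\mathcal G_1$ differs from the integral over $p<\Lambda$ only by nonzero powers of $\Lambda$ and a multiple of $\ln(\Lambda\rho_*)$. Applying the vertices at the origin and adding $C$ gives Eq.~(\ref{Pi}).

For $E>Z$, put $\mathbf p=t\hat{\mathbf n}$ with $t$ real and $0\le\theta<\pi$. The upper left block of $(t-\mathcal H)^{-1}$ is
\begin{equation}
t\,[h(t\hat{\mathbf n})-E]^{-1}=\sum_j\frac{\chi_j\chi_j^\dagger}{t-t_j},
\label{pencil}
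\end{equation}
where $t_j$ runs over all eigenvalues of $\mathcal H$, none of which is zero. The imaginary part of $\chi^\dagger(h-E)\chi/t=0$ shows that $E+i0$ moves $t_j$ by $i0\,\mathrm{sgn}\,t_j$. For any polynomial $y(t)$,
\[
\mathrm{f.p.}\int_{-\Lambda}^\Lambda\frac{y(t)\,\mathrm{sgn}\,t\;dt}{t-t_j-i0\,\mathrm{sgn}\,t_j}=y(t_j)\,[\,i\pi-2\ln(|t_j|\rho_*)].
\]
Negative roots along $\hat{\mathbf n}$ are positive roots along $-\hat{\mathbf n}$, and Eq.~(\ref{Pi2}) follows.

In free space this gives $\Pi_{mm}=k^{2|m|}[\ln(k\rho_*)/2\pi-i/4]$. Comparison with $k^{2|m|}T_{mm}=-4/(\cot\delta_m-i)$ shows that $g_{mm}=1/\eta_m(k^2)$ there.

\subsection{Expansion of the strength}

Put $\bar{\mathcal G}=\mathcal G+FPF^\dagger$. By the resolvent identity,
\begin{equation}
\bar g=F^\dagger U(1-\bar{\mathcal G}U)^{-1}F,\qquad T=(1-\bar gX)^{-1}\bar g,\qquad X=\Pi-P.
\label{gbar2}
\end{equation}
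The argument of Eq.~(\ref{LS}) applies equally to $\bar{\mathcal G}$, so these formulas remain valid at the poles of $g$.

\emph{Convergence.} If $m^2>\sup\rho^2|U_*|$, the regular zero-energy solution increases monotonically. Thus only finitely many $m$ are resonant. At $\varepsilon=0$, a null vector of $1-\bar{\mathcal G}U_*$ in partial wave $m$ is a regular zero-energy solution that equals $(G_m+P_{mm}F_m)q_m$ outside the potential. Here $G_m\propto\rho^{-|m|}$ or $\ln\rho$. A nonzero regular solution is proportional to $G_m$ outside exactly when $P_{mm}=1$. In both cases, therefore, $q_m=0$ and the solution vanishes.

By the Fredholm alternative, $1-\bar{\mathcal G}U_*$ is invertible at $\varepsilon=0$. The Neumann series then makes $\bar g$ analytic and uniformly bounded for small complex $\varepsilon$ and small $U-U_*$. With superscripts denoting Taylor coefficients,
\[
\Psi^{(n)}=(1-\bar{\mathcal G}^{(0)}U)^{-1}\Big[F^{(n)}+\sum_{i=1}^n\bar{\mathcal G}^{(i)}U\Psi^{(n-i)}\Big],\qquad
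\bar g^{(n)}=\sum_{i=0}^nF^{(i)\dagger}U\Psi^{(n-i)}.
\]
The only inverse here is that of the zero-energy problem without SOC.

Changing the sign of $\varepsilon$ reverses $\mathbf A$ alone, which is undone by $\mathbf r\to-\mathbf r$. Hence
\begin{equation}
\bar g_{mm'}(-\varepsilon)=(-1)^{m-m'}\bar g_{mm'}(\varepsilon).
\label{parity}
\end{equation}

\emph{Second order.} Since $W$ commutes with $U$, we may evaluate Eq.~(\ref{gbar2}) in the rotated frame. Let $\simeq$ denote equality through second order. By Eqs.~(\ref{rot}) and (\ref{data}), and uniqueness at each order,
\begin{equation}
W^\dagger F_m\simeq i^{|m|}e^{im\phi}K_m^{-|m|}J_{|m|}(K_m\rho).
\label{Frot}
\end{equation}
With $Y=\mathbf A\cdot\mathbf r$, the terms $n\le2$ of Eq.~(\ref{G1}) give
\begin{align*}
2\pi\mathcal G_1&\simeq\ln\rho-iY(\ln\rho-\tfrac12)+\tfrac14(Z-E)\rho^2(\ln\rho-1)-\tfrac14\mathbf A^2\rho^2(\ln\rho-\tfrac54)-\tfrac12Y^2(\ln\rho-\tfrac34)\\
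&\simeq W\,[\ln\rho+2\pi(M-E)e_1+N(\mathbf r)],
\end{align*}
where
\[
N=\tfrac i4(A_-z+A_+\zeta)-\tfrac1{32}(A_-^2z^2+A_+^2\zeta^2).
\]
Let $\sigma=xy'-yx'$ and $d=|\mathbf r-\mathbf r'|$. From $[\mathbf A\cdot\mathbf r,\mathbf A\cdot\mathbf r']=-iB\sigma$ we obtain
\[
W^\dagger(\mathbf r)W(\mathbf r-\mathbf r')W(\mathbf r')\simeq1+\tfrac i2B\sigma,\qquad
W^\dagger(\mathbf r')N(\mathbf r-\mathbf r')W(\mathbf r')\simeq N(\mathbf r-\mathbf r')-\tfrac i2B\sigma .
\]
Also $2\pi L_ze_1(d)=\frac i2\sigma(\ln d-\frac12)$. Combining these three relations,
\[
W^\dagger(\mathbf r)\,\mathcal G_1\,W(\mathbf r')\simeq-e_0(d)-(E-M-BL_z)e_1(d)+\frac1{2\pi}\Big[N(\mathbf r-\mathbf r')-\frac i4B\sigma\Big].
\]
Now use $\sigma=(\zeta z'-z\zeta')/2i$, and expand the last term in the leading forms $1$, $iz/2$, $i\zeta/2$, $-z^2/8$, $-\zeta^2/8$ of Eq.~(\ref{Frot}). The coefficients are exactly those of Eq.~(\ref{C}), so the subtraction in Eq.~(\ref{G}) removes this term.

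What remains is diagonal in $m$, and it is the free-space kernel $-e_0-k^2e_1$ with $k^2$ replaced by $K_m^2$. The same replacement gives Eq.~(\ref{Frot}). Diagonalizing the Hermitian matrix $K_m^2$ and using the free-space value of $g$, we find $\bar g_{mm'}\simeq\delta_{mm'}[\eta_m(K_m^2)-P_{mm}]^{-1}$. This proves Result 2.

\subsection{Error bound}

\emph{Stability.} Let $L=|\ln\varepsilon|$ and $D=\mathrm{diag}(\varepsilon^{|m|})$. The kernel $\mathcal G_0-\mathcal G$ depends on $\rho_0$ only through a term linear in $\ln\rho_0$. Rescaling lengths by $\kappa$ therefore gives $\Pi=D\hat\Pi D$ with $\|\hat\Pi\|=O(L)$. Likewise, on-shell plane waves have $c^0=D\hat c^0$ with $\|\hat c^0\|=O(1)$.

Define $\Omega=\mathrm{diag}(\omega_m)$, with $\omega_m=\varepsilon^{-|m|}$ for resonant $m\ne0$ and $\omega_m=L\varepsilon^{|m|}$ otherwise. Then $\varepsilon^{|m|}/\omega_m\le1/L$ for all $m$, and $\omega_m\varepsilon^{|m|}\ge1$ for resonant $m$. It follows that $X$ can be written both as $\Omega\,O(1)\,D$ and as $D\,O(1)\,\Omega$.

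Let $\bar g'$ be a finite Hermitian approximation to $\bar g$, with $T'=(1-\bar g'X)^{-1}\bar g'$. Put $\Delta=\bar g-\bar g'$, $X'=X+XT'X$ and $\nu=1+\|DT'D\|$. The two-potential formula reads
\[
T-T'=(1+T'X)\,\Delta\,(1-X'\Delta)^{-1}(1+XT').
\]
The factorizations of $X$ give
\[
D(1+T'X)=O(\nu)\,\Omega,\qquad X'=\Omega\,O(\nu)\,\Omega,\qquad (1+XT')D=\Omega\,O(\nu).
\]
If $\nu\|\Omega\Delta\Omega\|$ is below a fixed constant, the geometric series for $(1-X'\Delta)^{-1}$ converges, and
\begin{equation}
|f-f'|\le\mathrm{const}\times\nu^2\,\|\Omega\Delta\Omega\| .
\label{stab}
\end{equation}

\emph{Size of the remainder.} Take the truncation of Result 3 and put $j=n-\ell\ge\ell$. There are three contributions to $\Omega\Delta\Omega$.

(i) If $|m|,|m'|\le j$ and $m-m'$ is even, Eq.~(\ref{parity}) gives $\Delta_{mm'}=O(\varepsilon^{n+2})$, while $\omega_m\omega_{m'}\le\varepsilon^{-2\ell}$.

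(ii) If $|m|,|m'|\le j$ and $m-m'$ is odd, then $\Delta_{mm'}=O(\varepsilon^{n+1})$. At most one index has modulus $\ell$, so $\omega_m\omega_{m'}\le L\varepsilon^{1-2\ell}$.

(iii) By Result 2, $\bar g$ is a bounded diagonal matrix plus $O(\varepsilon^3)$. The discarded partial waves thus contribute $O(L^2\varepsilon^{2j+2})+O(L\varepsilon^{j+4-\ell})$ in norm.

Altogether $\|\Omega\Delta\Omega\|=O(L\varepsilon^{n+2-2\ell})$. For $\ell=1$ and $n=2$, the same estimates apply to Eq.~(\ref{univ}), whose $\bar g$ is diagonal, even and analytic in $\varepsilon$, and correct through second order. We have not yet used $E>Z$, so Eq.~(\ref{stab}) is the conditional bound mentioned in the main text.

\emph{Unitarity bounds $\nu$.} Let $E>Z$, and write $(\hat\Pi^\dagger-\hat\Pi)/2i=\Gamma$. By Eq.~(\ref{Pi2}), $\Gamma$ is nonnegative and independent of $\varepsilon$. We claim that it is positive definite on $|m|\le j$.

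Otherwise there is a nonzero polynomial $y(\mathbf p)=\sum_mv_m^\dagger(\mathbf p)q_m$, of some degree $a$, that is orthogonal to every on-shell spinor in almost every direction. All poles in Eq.~(\ref{pencil}) then cancel when it acts on $y$. Along almost every line through the origin, $(h-E)^{-1}y$ is thus a polynomial of degree at most $a-2$. Since this function is analytic at $\mathbf p=0$, it is a polynomial in $\mathbf p$. The top-degree part of $y$ must then be divisible by $p^2=p_+p_-$. But that part is $p_+^aq_a+p_-^aq_{-a}$, or $q_0$ if $a=0$, which is a contradiction.

Let $\mu>0$ be the smallest eigenvalue of $\Gamma$ on $|m|\le j$. If $q=\bar g'(c^0+Xq)$, then $q^\dagger(c^0+Xq)$ is real. With $\hat q=Dq$, this gives
\[
\mu\|\hat q\|^2\le\hat q^\dagger\Gamma\hat q=\mathrm{Im}\,\hat q^\dagger\hat c^0\le\|\hat q\|\,\|\hat c^0\| .
\]
Taking $c^0=0$ shows that $T'$ exists, and the general case gives $\nu\le1+1/\mu$ for every Hermitian $\bar g'$. With Eq.~(\ref{stab}), this proves Result 3.

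\subsection{Analytical $K$ matrices for Rashba coupling}

Let $|0\rangle$ be the singlet, and define Cartesian triplet states by $|\hat{\mathbf n}\rangle=(\mathbf s_1-\mathbf s_2)\cdot\hat{\mathbf n}|0\rangle$. Then $A_i|j\rangle=\lambda\delta_{ij}|0\rangle$. At $\mathbf Q=0$, the roots $t=-k_1$ and $t=k_2$ have $\chi\propto|0\rangle+|\hat{\mathbf n}\rangle$ and $|\chi|^2=|t|/2k_b$. Channel 3 has $\chi\propto|\hat{\mathbf z}\times\hat{\mathbf n}\rangle$ and $|\chi|^2=1/2$. In each sector below, Eq.~(\ref{Pi2}) and the $K$ matrix take the form
\begin{equation}
\Pi=C+\sum_\tau n_\tau n_\tau^T\Big[\frac{\ln(k_\tau\rho_*)}{2\pi}-\frac i4\Big],\qquad
\mathcal K_{\tau\tau'}=-\tfrac14n_\tau^T(g^{-1}-\mathrm{Re}\,\Pi)^{-1}n_{\tau'},
\label{K}
\end{equation}
where $n_\tau$ lists, up to a phase, the overlaps $\sqrt2\,\chi_\tau^\dagger\sum_mv_m^\dagger q_m$ with the basis sources.

\emph{The sector $m_j=0$.} Take the sources $q_0=|0\rangle$ and $q_{\pm1}=(|x\rangle\mp i|y\rangle)/2$. Their polynomials $\sum_mv_m^\dagger q_m$ are $|0\rangle$ and $2\lambda|0\rangle+p|\hat{\mathbf n}\rangle$, which give the vectors $n_{1,2}$ of the main text. In this basis $2\pi C$ has rows $(0,\lambda)$ and $(\lambda,\lambda^2)$, and $g^{-1}=\mathrm{diag}[\eta_0(k_s^2),\eta_1(k^2)]$. With $\ln k_{1,2}=\ln k\pm k_b\xi$, Eq.~(\ref{K}) becomes Eq.~(\ref{sp}). The $p$-wave source with the opposite relative sign couples only to channel 3 and has $C=0$, so $\mathcal K_{33}=\tan\delta_1(k)$.

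\emph{The sector $m_j=2$.} The $d$-wave source is
\[
v_2^\dagger|0\rangle=p_+^2|0\rangle+2\lambda p_+(|x\rangle+i|y\rangle)
=e^{2i\theta}\big(p^2|0\rangle+2\lambda p|\hat{\mathbf n}\rangle+2i\lambda p|\hat{\mathbf z}\times\hat{\mathbf n}\rangle\big).
\]
Its overlaps are the $d_\tau$ of Eq.~(\ref{dwave}). The matrix $C$ does not contribute, because $A_+^2|0\rangle=0$.

It remains to find the strength through fourth order. To the orders needed, Eq.~(\ref{G1}) gives the singlet part $\psi$ and the triplet vector $\mathbf u$ of $G_2|0\rangle$ as
\[
\psi=-p_+^2[e_0+Ee_1+(E^2+4\lambda^2E)e_2],\qquad
\mathbf u=-2\lambda(1,i)\,p_+(e_0+Ee_1)+2\lambda\,\mathbf p\,p_+^2(e_1+2Ee_2).
\]
Carrying out the derivatives, with $u_\rho$ the radial component of $\mathbf u$,
\[
\psi=\frac{e^{2i\phi}}\pi\Big[\frac1{\rho^2}+\frac E4-\frac{E^2+4\lambda^2E}{16}\rho^2\Big(\ln\rho-\frac34\Big)\Big],\qquad
u_\rho=-\frac{i\lambda e^{2i\phi}}\pi\Big[\frac1\rho+\frac{E\rho}8\Big].
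\]
The singlet part in the rotated frame is $\psi\cos\lambda\rho+iu_\rho\sin\lambda\rho$. Through fourth order this is
\begin{equation}
\langle0|W^\dagger G_2|0\rangle=\frac{e^{2i\phi}}\pi\Big[\frac1{\rho^2}+\frac{k_s^2}4-\frac{k_s^4\rho^2}{16}\Big(\ln\rho-\frac34\Big)+\frac{\lambda^4\rho^2}4\Big(\ln\rho-\frac54\Big)\Big].
\label{G2}
\end{equation}
The first three terms are the free-space solution at momentum $k_s$.

Now consider the solution $(1-\bar{\mathcal G}U)^{-1}F_2|0\rangle$, which has $q_2=\bar g_{22}$ and $c_2=1+\bar g_{22}$. By the proof of Result 2, its rotated triplet components and its other coefficients $q_m$ are $O(\varepsilon^3)$. They couple back to the rotated singlet only at third order, so their effect is $O(\varepsilon^6)$. In Eq.~(\ref{rot}),
\[
\langle0|b|0\rangle=0,\qquad \langle0|b^2|0\rangle=O(\varepsilon^6),\qquad \langle0|W^\dagger MW|0\rangle=-2\lambda^2+\lambda^2\sin^2\lambda\rho .
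\]
Up to $O(\varepsilon^6)$, the rotated singlet thus obeys the free-space radial equation at energy $k_s^2$, with the extra potential $\lambda^4\rho^2$.

Write $c_2/q_2=\eta_2(k_s^2)+\delta\eta$, and rescale the solution to $q_2=\pi$. In the stated window, $\eta_2=O(\varepsilon^2)$ and the unperturbed radial function is $R+O(\varepsilon^2)$. By Eqs.~(\ref{Frot}) and (\ref{G2}), its fourth-order change outside the potential is
\[
\delta R=\tfrac14\lambda^4\rho^2(\ln\rho-\tfrac54)-\tfrac\pi8\,\delta\eta\,\rho^2 .
\]
Green's identity in the disc requires $(R\,\delta R'-R'\delta R)_{\rho=1}=\lambda^4I$. The left side equals $-\lambda^4-\pi\,\delta\eta/2$, so
\[
c_2/q_2=\eta_2(k_s^2)-\frac2\pi\lambda^4(1+I)+O(\varepsilon^6).
\]
Using this as $g^{-1}$ in Eq.~(\ref{K}), with $\sum_\tau d_\tau^2=k_s^4-4\lambda^4$, gives Eq.~(\ref{dwave}).

For this one-source model, $\Delta_{22}=O(\varepsilon^6)$, the other diagonal entries of $\Delta$ are $O(1)$, and the off-diagonal ones are $O(\varepsilon^3)$. The weights in the sector are $(\omega_1,\omega_2,\omega_3)=(L\varepsilon,\varepsilon^{-2},L\varepsilon^3)$. Hence $\|\Omega\Delta\Omega\|=O(L^2\varepsilon^2)$, and Eq.~(\ref{stab}) gives the stated error.

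\begin{thebibliography}{99}
\bibitem{Fermi} E. Fermi, Nuovo Cimento \textbf{11}, 157 (1934).
\bibitem{HY} K. Huang and C. N. Yang, Phys. Rev. \textbf{105}, 767 (1957).
\bibitem{Corr} R. Stock, A. Silberfarb, E. L. Bolda, and I. H. Deutsch, Phys. Rev. Lett. \textbf{94}, 023202 (2005); A. Derevianko, Phys. Rev. A \textbf{72}, 044701 (2005); Z. Idziaszek and T. Calarco, Phys. Rev. Lett. \textbf{96}, 013201 (2006).
\bibitem{KB} K. Kanjilal and D. Blume, Phys. Rev. A \textbf{73}, 060701(R) (2006).
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{Lin} Y.-J. Lin, K. Jim\'enez-Garc\'ia, and I. B. Spielman, Nature \textbf{471}, 83 (2011).
\bibitem{Huang} L. Huang \emph{et al.}, Nat. Phys. \textbf{12}, 540 (2016).
\bibitem{Cui} X. Cui, Phys. Rev. A \textbf{85}, 022705 (2012); arXiv:1701.03857.
\bibitem{ZZD} P. Zhang, L. Zhang, and Y. Deng, Phys. Rev. A \textbf{86}, 053608 (2012).
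\bibitem{GB} Q. Guan and D. Blume, Phys. Rev. A \textbf{95}, 020702(R) (2017).
\bibitem{Peng} S.-G. Peng, C.-X. Zhang, S. Tan, and K. Jiang, Phys. Rev. Lett. \textbf{120}, 060408 (2018); C.-X. Zhang, S.-G. Peng, and K. Jiang, arXiv:1907.11433.
\bibitem{ZP} C.-X. Zhang and S.-G. Peng, arXiv:2205.11732.
\bibitem{QZ} F. Qin and P. Zhang, arXiv:2005.04997.
\bibitem{Hou} C. R. Hougaard, B. C. Mulkerin, X.-J. Liu, H. Hu, and J. Wang, arXiv:2202.05431.
\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{82}, 664 (1951).
\bibitem{QDT} C. H. Greene, A. R. P. Rau, and U. Fano, Phys. Rev. A \textbf{26}, 2441 (1982).
\bibitem{Hadamard} J. Hadamard, \emph{Lectures on Cauchy's Problem in Linear Partial Differential Equations} (Yale University Press, 1923).
\bibitem{WG} S.-J. Wang and C. H. Greene, Phys. Rev. A \textbf{91}, 022706 (2015).
\bibitem{Vekua} I. N. Vekua, \emph{New Methods for Solving Elliptic Equations} (North-Holland, 1967).
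\end{thebibliography}

\end{document}
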